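\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mum}{\mu_{\max}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Blind Deconvolution and Demixing without a Dual Certificate:\\
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver observes a single sum of $r$ convolutions, each of an unknown
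channel with a randomly encoded unknown message. Ling and Strohmer proved
that nuclear norm minimization recovers all channels and messages from about
$r^2\max\{K,N\}$ measurements, up to coherence and logarithmic factors, where
$K$ and $N$ bound the dimensions of the channels and the messages. Their
proof, like the later proof of a bound linear in $r$ by Jung, Krahmer and
St\"oger, builds a dual certificate by the golfing scheme. We give a short
proof that needs no certificate, no partition of the measurements and no
local isometry property. We measure the error in a weighted $\ell_1$ norm and
apply the contraction principle once. The argument also gives a stronger
theorem: $L\gtrsim r\max\{\mum^2K\log L,\mu_h^2N\}$ measurements suffice.
Stability under noise follows from the same inequality.
\end{abstract}

\section{Introduction}\label{s:intro}

Consider $r$ transmitters that share one receiver. The $i$-th transmitter
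encodes a message $x_i$ of length at most $N$ as a signal $g_i$ of length $L$.
The signal passes through an unknown channel $f_i$ of length at most $K$, and
the receiver sees only
\begin{equation}\label{eq:conv}
y=\sum_{i=1}^r f_i\ast g_i ,
\end{equation}
where $\ast$ is circular convolution. How large must $L$ be for a convex
program to find every $f_i$ and $x_i$, up to the unavoidable scaling of each
pair?

Ling and Strohmer~\cite{LS} showed that for Gaussian encoding it suffices to
take $L$ of order $r^2\max\{K,\mu_h^2N\}$ times logarithmic factors. Here
$\mu_h^2$ measures how peaked the channels are in frequency. The purpose of
this paper is to prove their main theorem by a much shorter argument. In the
setting of~\eqref{eq:conv}, the argument gives the following.

\begin{theorem}{\bf [Informal version]}\label{thm:informal}
If the messages are encoded by independent complex Gaussian matrices and
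\[
L\gtrsim r\max\{K\log L,\ \mu_h^2N\},
\]
then with high probability a semidefinite program recovers all channels and
messages from $y$.
\end{theorem}

The precise statement, Theorem~\ref{thm:main}, concerns the general model
of~\cite{LS}, with real Gaussian matrices and arbitrary channel subspaces.
Its proof uses three textbook facts: Gaussian concentration, Chevet's
inequality and the contraction principle. They are stated in the Appendix.

\subsection{Related work}

The case $r=1$ is due to Ahmed, Recht and Romberg~\cite{ARR}. Ling and
Strohmer~\cite{LS} treated general $r$. For complex Gaussian matrices, Jung,
Krahmer and St\"oger~\cite{JKS} made the dependence on $r$ linear; in the
setting of~\eqref{eq:conv} they require
$L\gtrsim r(K\log K+\mu_h^2N)\log^3L$. These three proofs follow one plan,
surveyed in~\cite{Survey}. One proves a local isometry property on the tangent
space, partitions the measurements into well-conditioned blocks, and runs
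Gross's golfing scheme~\cite{Gross} over the blocks while tracking the
coherence of the iterates. None of these steps occurs below. For $r=1$ there
is also a leave-one-out analysis through nonconvex gradient
descent~\cite{CFWY}. In matrix completion, the logarithmic loss caused by
golfing was recently removed by certificates built from the whole
sample~\cite{Hariri,Yan}.

Our argument is an analysis of descent directions, in the tradition
of~\cite{CRPW,Mendelson,Tropp}. The closest earlier work is that of Krahmer
and St\"oger~\cite{KS}, who applied the small-ball method to blind
deconvolution with $r=1$. The unweighted form of our norm~\eqref{eq:norm}
comes from their paper. They showed that the measurement map can be badly
conditioned on the descent cone with respect to the Frobenius norm, and they
obtained an error bound by excluding the bad directions. That bound does not
tend to zero with the noise level, so it does not give exact recovery. The
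refinement in~\cite{KKS} covers all noise levels, but uses the golfing
certificate. We keep all descent directions and normalize them by the
weighted norm instead of the Frobenius norm.

We borrow three further ideas. Lower bounds in $\ell_1$ for lifted
measurements were used for phase retrieval in~\cite{CSV}. Combining the
contraction principle with the orthogonal projection onto a subspace, in order
to control a process on the $\ell_1$ ball of that subspace, is Talagrand's
method for embedding subspaces of $L_1$~\cite{Talagrand}; see also~\cite{CP}.
The series that defines our weights is the iteration of Rubio de
Francia~\cite{RdF}. What is new here, to our knowledge, is that these devices
fit together to control every descent direction of the demixing problem.

\subsection{Organization of this paper}

Section~\ref{s:prelim} fixes the model. Section~\ref{s:main} states the
results and compares them with those of~\cite{LS}. Section~\ref{s:proofs}
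contains the proofs, and Section~\ref{s:conclusion} lists some open questions.
The standard probabilistic tools are collected in the Appendix.

\section{Preliminaries and Basic Setup}\label{s:prelim}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm
of a matrix, $\|\cdot\|_*$ for the nuclear norm and $\|\cdot\|_F$ for the
Frobenius norm. For a tuple of matrices $H=(H_1,\dots,H_r)$ we put
$\|H\|_F^2=\sum_i\|H_i\|_F^2$. The index $i$ runs over $1,\dots,r$, and the
indices $l,m$ run over $1,\dots,L$. The imaginary unit is $\ii$, and
logarithms are natural.

\subsection{The basic model}

Let $B_i\in\CC^{L\times K_i}$ be fixed matrices with $B_i^*B_i=I$. Let
$A_i\in\RR^{L\times N_i}$ be independent matrices with independent
$\mathcal N(0,1)$ entries. Put $K=\max_iK_i$ and $N=\max_iN_i$, and let
$b_{i,l}$ and $a_{i,l}$ be the $l$-th columns of $B_i^*$ and $A_i^*$. We will
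often use the identity
\begin{equation}\label{eq:frame}
\sum_l b_{i,l}b_{i,l}^*=I .
\end{equation}

The unknowns are fixed matrices $X_i=\sigma_ih_ix_i^*$, where $\sigma_i\ge0$
and $h_i\in\CC^{K_i}$, $x_i\in\CC^{N_i}$ are unit vectors. For a tuple $Z$
with $Z_i\in\CC^{K_i\times N_i}$, define $\A(Z)\in\CC^L$ by
\[
\A(Z)_l=\sum_i b_{i,l}^*Z_ia_{i,l}.
\]
With $X=(X_1,\dots,X_r)$, the observation is
\begin{equation}\label{eq:model}
y=\A(X)=\sum_i\sigma_i\diag(B_ih_i)A_i\overline{x_i}.
\end{equation}
For real $h_i$ and $x_i$ this is the model of~\cite{LS}. The recovery
program is
\begin{equation}\label{eq:sdp}
\min\ \sum_i\|Z_i\|_*\quad\text{subject to}\quad\A(Z)=y .
\end{equation}
We minimize over complex matrices. If $X$ is real and is the unique
minimizer, then it is also the unique minimizer among real matrices.

\subsection{Incoherence conditions on the matrices $B_i$}

The two coherence parameters are
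\begin{equation}\label{eq:mu}
\mum^2=\max_{i,l}\frac{L}{K_i}\|b_{i,l}\|^2,\qquad
\mu_h^2=L\max_{i,l}|b_{i,l}^*h_i|^2 .
\end{equation}
Both are at least $1$ by~\eqref{eq:frame}. The parameter $\mum$ is the one
in~\cite{LS}. The second parameter of~\cite{LS}, which we denote by
$\widetilde\mu_h^2$, is the maximum of $\mu_h^2$ and a further quantity that
depends on a partition of the measurements. Hence $\mu_h\le\widetilde\mu_h$.
We abbreviate
\[
\rho=\frac{r\mum^2K}{L},\qquad\text{so that}\qquad
\|b_{i,l}\|^2\le\frac{\rho}{r}\quad\text{for all } i,l.
\]

\section{Main Results}\label{s:main}

\subsection{The noiseless case}

\begin{theorem}{\bf [Main Theorem]}\label{thm:main}
There is a universal constant $C_0$ with the following property. If
$\alpha\ge1$ and
\begin{equation}\label{eq:L}
L\ge C_0\,r\max\{\alpha\mum^2K\log L,\ \mu_h^2N\},
\end{equation}
then, with probability at least $1-2L^{-\alpha+1}$, the tuple $X$ is the
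unique minimizer of~\eqref{eq:sdp}.
\end{theorem}

We have not optimized the constant; $C_0=2^{22}$ works.

The main theorem of~\cite{LS} asserts exact recovery with probability
$1-\mathcal O(L^{-\alpha+1})$ under the condition
\begin{equation}\label{eq:LS}
L\ge C_{\alpha+\log r}\,r^2\max\{\mum^2K,\ \widetilde\mu_h^2N\}
\log^2L\,\log\gamma .
\end{equation}
Here $C_t$ is linear in $t$, and $\gamma=\sqrt{N\log(NL/2)+\alpha\log L}$ is
the bound used there for the norms of the $r$ measurement operators. For
$\alpha\ge1$ and $L\ge3$ we have $\log L\ge1$ and $\log\gamma\ge1/5$.
So~\eqref{eq:LS} with $C_t=5C_0t$ implies~\eqref{eq:L}, and
Theorem~\ref{thm:main} contains that theorem.

The proof has three steps. In Section~\ref{s:suff} we attach a norm
$\|\cdot\|_w$ to weights $w_1,\dots,w_L$ and show that every perturbation of
$X$ that does not increase the objective lies in an explicit cone $\cone$. In
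Section~\ref{s:weights} we choose the weights. Both steps are deterministic.
In Section~\ref{s:lower} we prove that
$\sum_lw_l|\A(H)_l|\ge\frac14\|H\|_w$ on $\cone$ with high probability, so
that $\cone$ contains no nonzero element of the kernel of $\A$.

\begin{remark}\label{rem:complex}
Standard complex Gaussian matrices $A_i$ are covered as well, with $2N$ in
place of $N$. In that case $a_{i,l}=J_i\widetilde a_{i,l}$, where
$J_i=2^{-1/2}[\,I\ \ \ii I\,]$ and $\widetilde a_{i,l}$ is a standard Gaussian
vector in $\RR^{2N_i}$. Since $J_iJ_i^*=I$, the map $Z_i\mapsto Z_iJ_i$
preserves the nuclear and Frobenius norms, and it sends $h_ix_i^*$ to
$h_i(J_i^*x_i)^*$. It therefore embeds the complex problem in one of the
form~\eqref{eq:model}.
\end{remark}

This gives the precise form of Theorem~\ref{thm:informal}.

\begin{corollary}\label{cor:conv}
In~\eqref{eq:conv}, let $g_i=A_ix_i$ with independent standard complex
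Gaussian matrices $A_i$, and let $f_i\neq0$ vanish outside its first $K_i$
entries. Let $F$ be the unitary DFT matrix and
$\mu_h^2=L\max_i\|Ff_i\|_\infty^2/\|f_i\|^2$. If $\alpha\ge1$ and
$L\ge2C_0r\max\{\alpha K\log L,\mu_h^2N\}$, then nuclear norm minimization
recovers all products $f_ix_i^T$ with probability at least
$1-2L^{-\alpha+1}$.
\end{corollary}

\begin{IEEEproof}
We have $L^{-1/2}Fy=\sum_i\diag(Ff_i)(FA_i)x_i$, and the $FA_i$ are again
independent standard complex Gaussian matrices. Let $B_i$ consist of the first
$K_i$ columns of $F$, so that $\mum=1$, and apply Theorem~\ref{thm:main} with
Remark~\ref{rem:complex}.
\end{IEEEproof}

\subsection{Noisy data}

Suppose now that we observe $\hat y$ with $\|\hat y-\A(X)\|\le\eta$ and solve
\begin{equation}\label{eq:noisy}
\min\ \sum_i\|Z_i\|_*\quad\text{subject to}\quad\|\A(Z)-\hat y\|\le\eta .
\end{equation}

\begin{theorem}{\bf [Stability]}\label{thm:noise}
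Under the assumptions of Theorem~\ref{thm:main}, with probability at least
$1-2L^{-\alpha+1}$ the following holds for all $\eta\geq 0$ and all such
$\hat y$. Every minimizer $\hat X$ of~\eqref{eq:noisy} satisfies
\[
\|\hat X-X\|_F\le16\,\mum\sqrt K\,\eta .
\]
\end{theorem}

When $\mum$ is bounded, this improves on the bound in~\cite{LS}, which is at
least of order $r\sqrt{\max\{K,N\}}\,\eta$. The bound in~\cite{JKS} is better
than ours when $L$ is large enough.

\section{Proofs}\label{s:proofs}

\subsection{Sufficient conditions}\label{s:suff}

For a tuple $H$, stack the vectors $H_1^*b_{1,l},\dots,H_r^*b_{r,l}$ into one
vector $z_l(H)$. Stack $a_{1,l},\dots,a_{r,l}$ into one vector $a_l$. The
$a_l$ are independent standard real Gaussian vectors, and
\begin{equation}\label{eq:row}
\A(H)_l=z_l(H)^*a_l .
\end{equation}
Let $w_1,\dots,w_L$ be positive weights such that
\begin{equation}\label{eq:w1}
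w_l^2\ \ge\ p_l:=\frac rL+\sum_i|b_{i,l}^*h_i|^2\qquad\text{for all } l .
\end{equation}
For tuples $H$ of matrices and $u=(u_1,\dots,u_r)$ of vectors
$u_i\in\CC^{K_i}$, define
\begin{equation}\label{eq:norm}
\|H\|_w=\sum_lw_l\|z_l(H)\|,\qquad
\nu_l(u)=\frac1{w_l}\Big(\sum_i|b_{i,l}^*u_i|^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:norm}
For all $H$ and $u$,
\begin{align}
\sum_i\|H_i^*u_i\|&\le\|H\|_w\,\max_l\nu_l(u),\label{eq:dual}\\
\|H\|_F&\le\mum\sqrt{K/r}\;\|H\|_w .\label{eq:frob}
\end{align}
In particular, $\|\cdot\|_w$ is a norm.
\end{lemma}

\begin{IEEEproof}
By~\eqref{eq:frame}, $H_i^*u_i=\sum_l(b_{i,l}^*u_i)H_i^*b_{i,l}$. The triangle
inequality and the Cauchy--Schwarz inequality in the index $i$ give
\[
\sum_i\|H_i^*u_i\|\le\sum_l\sum_i|b_{i,l}^*u_i|\,\|H_i^*b_{i,l}\|
\le\sum_l\nu_l(u)\,w_l\|z_l(H)\| ,
\]
which proves~\eqref{eq:dual}. Similarly, $H$ is the sum over $l$ of the tuples
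$(b_{i,l}b_{i,l}^*H_i)_{i=1}^r$. The $l$-th tuple has Frobenius norm at most
$\mum\sqrt{K/L}\,\|z_l(H)\|$. Since $w_l\ge\sqrt{r/L}$, this
proves~\eqref{eq:frob}.
\end{IEEEproof}

Put $Q_i=I-x_ix_i^*$ and
\[
\cone=\Big\{H:\ \sum_i\|H_iQ_i\|_*\le2\|H\|_w\Big\}.
\]
This set is closed, and it is invariant under multiplication by complex
scalars.

\begin{lemma}{\bf [Key Lemma]}\label{lem:cone}
If $\sum_i\|X_i+H_i\|_*\le\sum_i\|X_i\|_*$, then $H\in\cone$.
\end{lemma}

\begin{IEEEproof}
Put $P_i=I-h_ih_i^*$. For any matrix $Z$, the average of $Z$ and
$(I-2P_i)Z(I-2Q_i)$ equals $h_ih_i^*Zx_ix_i^*+P_iZQ_i$. The matrices $I-2P_i$
and $I-2Q_i$ are unitary, and the last two summands have orthogonal row spaces
and orthogonal column spaces. Hence $\|Z\|_*\ge|h_i^*Zx_i|+\|P_iZQ_i\|_*$.
Taking $Z=X_i+H_i$, we obtain
\begin{align*}
\|X_i+H_i\|_*
&\ge\sigma_i-|h_i^*H_ix_i|+\|H_iQ_i\|_*-\|h_ih_i^*H_iQ_i\|_*\\
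&\ge\|X_i\|_*+\|H_iQ_i\|_*-2\|H_i^*h_i\| .
\end{align*}
Summing over $i$ gives $\sum_i\|H_iQ_i\|_*\le2\sum_i\|H_i^*h_i\|$.
By~\eqref{eq:w1} we have $\nu_l(h_1,\dots,h_r)\le1$ for all $l$,
so~\eqref{eq:dual} bounds the right side by $2\|H\|_w$.
\end{IEEEproof}

\subsection{Constructing the weights}\label{s:weights}

\begin{lemma}\label{lem:weights}
There are weights, depending only on the $B_i$ and $h_i$, that
satisfy~\eqref{eq:w1} and
\begin{gather}
\sum_lw_l^2\le4r,\qquad\max_lw_l^2\le\frac{4r\mu_h^2}{L},\label{eq:w2}\\
\sum_m\sum_i|b_{i,l}^*b_{i,m}|^2\,w_m^2\le2\rho\,w_l^2
\qquad\text{for all } l.\label{eq:w3}
\end{gather}
\end{lemma}

\begin{IEEEproof}
Let $S$ be the symmetric $L\times L$ matrix with nonnegative entries
$S_{lm}=\sum_i|b_{i,l}^*b_{i,m}|^2$. By~\eqref{eq:frame}, its $l$-th row sums
to $\sum_i\|b_{i,l}\|^2\le\rho$. So $S$ has norm at most $\rho$ on both
$\ell_1$ and $\ell_\infty$. With $p=(p_l)$ from~\eqref{eq:w1}, define
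\[
q=\sum_{k\ge0}\Big(\frac{S}{2\rho}\Big)^kp,\qquad w_l=\sqrt{q_l}.
\]
Then $\|q\|_1\le2\|p\|_1=4r$ and
$\|q\|_\infty\le2\|p\|_\infty\le4r\mu_h^2/L$, which is~\eqref{eq:w2}. Moreover
$q=p+Sq/(2\rho)$, and both summands have nonnegative entries. Thus $q\ge p$
and $Sq\le2\rho q$ entrywise. These are~\eqref{eq:w1} and~\eqref{eq:w3}.
\end{IEEEproof}

We fix these weights from now on.

\subsection{A lower bound on the cone}\label{s:lower}

\begin{proposition}\label{prop:lower}
If $\alpha\ge1$ and~\eqref{eq:L} holds with $C_0=2^{22}$, then with
probability at least $1-2L^{-\alpha+1}$,
\begin{equation}\label{eq:lower}
\sum_lw_l|\A(H)_l|\ge\frac14\|H\|_w\qquad\text{for all }H\in\cone .
\end{equation}
\end{proposition}

\begin{IEEEproof}
Condition~\eqref{eq:L} implies $L\ge C_0r$. In particular $r\le L$ and
$\log L\ge1$, and
\begin{equation}\label{eq:small}
\rho\le\frac1{C_0\alpha\log L}\le\frac1{C_0},\qquad
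\frac{r\mu_h^2N}{L}\le\frac1{C_0}.
\end{equation}
By homogeneity it suffices to prove~\eqref{eq:lower} on the compact set
$\K=\{H\in\cone:\|H\|_w=1\}$. Using~\eqref{eq:row}, define
\[
Y_l(H)=w_l\re\A(H)_l=w_l\,(\re z_l(H))^Ta_l,\qquad
\Delta=\sup_{H\in\K}\Big|\sum_l\big(|Y_l(H)|-\E|Y_l(H)|\big)\Big| .
\]

\emph{Step 1: $\Delta\le1/8$ implies~\eqref{eq:lower}.}
Let $H\in\K$. Replacing $H$ by $\ii H$ keeps it in $\K$, leaves each
$|\A(H)_l|$ unchanged, and replaces $\re z_l(H)$ by $\im z_l(H)$. Since
$\|z\|\le\|\re z\|+\|\im z\|$, we may therefore assume that
$\sum_lw_l\|\re z_l(H)\|\ge1/2$. Now
$\E|Y_l(H)|=\sqrt{2/\pi}\,w_l\|\re z_l(H)\|$, so
\[
\sum_lw_l|\A(H)_l|\ge\sum_l|Y_l(H)|\ge\frac12\sqrt{\frac2\pi}-\frac18>\frac14 .
\]

\emph{Step 2: the sum without absolute values.}
Put $M_i=B_i^*\diag(w)$ and $G_i=M_iA_i=\sum_mw_mb_{i,m}a_{i,m}^T$. Define
$r+L$ random variables by
\[
\xi_i=\|G_i\|,\qquad\xi_{r+l}=\nu_l(G_1x_1,\dots,G_rx_r).
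\]
Splitting $H_i=H_iQ_i+H_ix_ix_i^*$, we find
\[
\sum_lw_l\A(H)_l=\sum_i\Tr(G_i^*H_i)
=\sum_i\Tr(G_i^*H_iQ_i)+\sum_i(G_ix_i)^*H_ix_i .
\]
Let $H\in\K$. The first sum on the right has modulus at most
$\sum_i\|G_i\|\,\|H_iQ_i\|_*\le2\max_i\xi_i$, by the definition of $\cone$.
The second has modulus at most $\sum_i\|H_i^*G_ix_i\|\le\max_l\xi_{r+l}$,
by~\eqref{eq:dual}. Hence
\begin{equation}\label{eq:linear}
\sup_{H\in\K}\Big|\sum_lY_l(H)\Big|\le3\max_{1\le j\le r+L}\xi_j .
\end{equation}

\emph{Step 3: each $\xi_j$ has mean at most $1/256$ and is a
$2\sqrt\rho$-Lipschitz function of the entries of $A_1,\dots,A_r$.}
By~\eqref{eq:w2},
\[
\|M_i\|_F^2=\sum_lw_l^2\|b_{i,l}\|^2\le4\rho,\qquad
\|M_i\|^2\le\max_lw_l^2\le\frac{4r\mu_h^2}{L}.
\]
So $\xi_i=\|M_iA_i\|$ has Lipschitz constant at most
$\|M_i\|\le\|M_i\|_F\le2\sqrt\rho$. Apply Chevet's inequality
(Theorem~\ref{thm:chevet}) to $\re M_i$ and $\im M_i$, whose operator and
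Frobenius norms do not exceed those of $M_i$. Together with~\eqref{eq:small},
this gives
\[
\E\xi_i\le2\big(\|M_i\|_F+\sqrt N\|M_i\|\big)\le\frac8{\sqrt{C_0}}=\frac1{256}.
\]
Next, $b_{i,l}^*G_ix_i=\sum_mw_m(b_{i,l}^*b_{i,m})(a_{i,m}^Tx_i)$, where the
variables $a_{i,m}^Tx_i$ are independent and centered, with
$\E|a_{i,m}^Tx_i|^2=1$. By~\eqref{eq:w3},
\[
\E\xi_{r+l}^2=\frac1{w_l^2}\sum_i\sum_m|b_{i,l}^*b_{i,m}|^2w_m^2\le2\rho .
\]
Thus $\E\xi_{r+l}\le\sqrt{2\rho}\le1/256$. Finally, $\xi_{r+l}=\|Tg\|$, where
$g$ is the standard Gaussian vector of all entries of the $A_i$ and $T$ is a
fixed matrix. Its Lipschitz constant is at most
$\|T\|_F=(\E\xi_{r+l}^2)^{1/2}\le2\sqrt\rho$.

\emph{Step 4: the tail of $\Delta$.}
Let $\theta>0$. Symmetrization and contraction (Lemma~\ref{lem:sym}) remove
the absolute values from the $Y_l$. We then use~\eqref{eq:linear}, and
Gaussian concentration (Theorem~\ref{thm:conc}) with Step~3:
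\[
\E e^{\theta\Delta}
\le\E\exp\Big(4\theta\sup_{H\in\K}\Big|\sum_lY_l(H)\Big|\Big)
\le\sum_{j=1}^{r+L}\E e^{12\theta\xi_j}
\le2L\exp\Big(\frac\theta{16}+288\rho\theta^2\Big).
\]
Take $\theta=32\alpha\log L$. By~\eqref{eq:small},
$288\rho\theta\le9216/C_0\le1/32$. Markov's inequality now yields
\[
\mathbb P(\Delta>1/8)
\le2L\exp\Big(-\frac\theta8+\frac\theta{16}+\frac\theta{32}\Big)
=2L^{-\alpha+1}.
\]
In view of Step~1, the proposition is proved.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that~\eqref{eq:lower} holds. Let $Z$ be feasible for~\eqref{eq:sdp}
with $\sum_i\|Z_i\|_*\le\sum_i\|X_i\|_*$, and put $H=Z-X$. Then $\A(H)=0$, and
$H\in\cone$ by Lemma~\ref{lem:cone}. So~\eqref{eq:lower} gives $\|H\|_w=0$,
and $H=0$ by~\eqref{eq:frob}. Thus $X$ is the unique minimizer.
Proposition~\ref{prop:lower} supplies the probability.\hfill$\blacksquare$

\subsection{Stability: proof of Theorem~\ref{thm:noise}}

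Suppose again that~\eqref{eq:lower} holds, and put $H=\hat X-X$. Since $X$ is
feasible for~\eqref{eq:noisy}, we have $\|\A(H)\|\le2\eta$ and, by
Lemma~\ref{lem:cone}, $H\in\cone$. By~\eqref{eq:lower}, the Cauchy--Schwarz
inequality and~\eqref{eq:w2},
\[
\|H\|_w\le4\Big(\sum_lw_l^2\Big)^{1/2}\|\A(H)\|\le16\sqrt r\,\eta .
\]
Now~\eqref{eq:frob} gives $\|H\|_F\le16\mum\sqrt K\,\eta$.\hfill$\blacksquare$

\section{Conclusion}\label{s:conclusion}

Exact and stable recovery in blind deconvolution and demixing both follow from
the single inequality~\eqref{eq:lower}. The poor conditioning found
in~\cite{KS} does not obstruct its proof. A dimensional factor appears only
in~\eqref{eq:frob}, when we pass from the weighted norm back to the Frobenius
norm, and exact recovery is insensitive to that factor.

We leave two questions open. (i)~The logarithm in~\eqref{eq:L} comes from the
maximum over $r+L$ variables in~\eqref{eq:linear} and from the required
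failure probability. Can it be removed for partial Fourier matrices $B_i$, if
one asks only for constant probability of success? (ii)~Does~\eqref{eq:lower}
hold for the randomly signed Hadamard matrices used in the experiments
of~\cite{LS}?

\section{Appendix}

\subsection{Standard auxiliary results}

\begin{theorem}[Gaussian concentration, {\cite[Theorem~5.5]{BLM}}]
\label{thm:conc}
Let $g$ be a standard Gaussian vector in $\RR^n$, and let $f:\RR^n\to\RR$ be
$\kappa$-Lipschitz in the Euclidean norm. Then
$\E e^{\lambda f(g)}\le\exp(\lambda\,\E f(g)+\lambda^2\kappa^2/2)$ for all
$\lambda\in\RR$.
\end{theorem}

\begin{theorem}[Chevet's inequality, in Gordon's form; see
{\cite[Proposition~10.1]{HMT}}]\label{thm:chevet}
If $M$ is a fixed real matrix with $L$ columns and $A\in\RR^{L\times n}$ has
independent $\mathcal N(0,1)$ entries, then
$\E\|MA\|\le\|M\|_F+\sqrt n\,\|M\|$.
\end{theorem}

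\begin{theorem}[Contraction principle, {\cite[Theorem~4.12]{LT}}]
\label{thm:contr}
Let $\epsilon_1,\dots,\epsilon_L$ be independent uniform signs, let
$V\subset\RR^L$ be bounded, and let $\Phi:\RR_+\to\RR_+$ be convex and
increasing. Then
\[
\E\,\Phi\Big(\frac12\sup_{v\in V}\Big|\sum_l\epsilon_l|v_l|\Big|\Big)
\le\E\,\Phi\Big(\sup_{v\in V}\Big|\sum_l\epsilon_lv_l\Big|\Big).
\]
\end{theorem}

\subsection{Removing absolute values}

The following consequence of Theorem~\ref{thm:contr} is also standard. We
include the proof to fix the constant.

\begin{lemma}\label{lem:sym}
Let $a_1,\dots,a_L$ be independent standard real Gaussian vectors. Let
$Y_l(t)=v_l(t)^Ta_l$, where the $v_l$ are fixed continuous functions, with
real vectors as values, on a compact metric space. Then for $\theta>0$,
\[
\E\exp\Big(\theta\sup_t\Big|\sum_l\big(|Y_l(t)|-\E|Y_l(t)|\big)\Big|\Big)
\le\E\exp\Big(4\theta\sup_t\Big|\sum_lY_l(t)\Big|\Big).
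\]
\end{lemma}

\begin{IEEEproof}
Let $Y_l'$ be defined from independent copies $a_l'$ of the $a_l$, and let
$\epsilon_l$ be uniform signs independent of each other and of everything
else. Exchanging $a_l$ and $a_l'$ for any set of indices preserves the joint
law. By Jensen's inequality and this symmetry, the left side is at most
\[
\E\exp\Big(\theta\sup_t\Big|\sum_l\epsilon_l\big(|Y_l(t)|-|Y_l'(t)|\big)\Big|\Big)
\le\E\exp\Big(2\theta\sup_t\Big|\sum_l\epsilon_l|Y_l(t)|\Big|\Big),
\]
where we also used the triangle inequality and the convexity of the
exponential. Apply Theorem~\ref{thm:contr} conditionally on the $a_l$, with
$\Phi(s)=e^{4\theta s}$. This bounds the last expression by
$\E\exp(4\theta\sup_t|\sum_l\epsilon_lY_l(t)|)$. The signs can now be dropped,
because $(\epsilon_la_l)_l$ has the same law as $(a_l)_l$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{ARR} A.~Ahmed, B.~Recht, and J.~Romberg.
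Blind deconvolution using convex programming.
\emph{IEEE Trans. Inf. Theory}, 60(3):1711--1732, 2014.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{CSV} E.~J. Cand\`es, T.~Strohmer, and V.~Voroninski.
PhaseLift: Exact and stable signal recovery from magnitude measurements via
convex programming.
\emph{Comm. Pure Appl. Math.}, 66(8):1241--1274, 2013.

\bibitem{CRPW} V.~Chandrasekaran, B.~Recht, P.~A. Parrilo, and A.~S. Willsky.
The convex geometry of linear inverse problems.
\emph{Found. Comput. Math.}, 12(6):805--849, 2012.

\bibitem{CFWY} Y.~Chen, J.~Fan, B.~Wang, and Y.~Yan.
Convex and nonconvex optimization are both minimax-optimal for noisy blind
deconvolution under random designs.
\emph{J. Amer. Statist. Assoc.}, 118:858--868, 2023.

\bibitem{CP} M.~B. Cohen and R.~Peng.
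$\ell_p$ row sampling by Lewis weights.
In \emph{Proc. STOC}, 2015. arXiv:1412.0588.

\bibitem{Survey} T.~Fuchs, D.~Gross, P.~Jung, F.~Krahmer, R.~Kueng, and
D.~St\"oger.
Proof methods for robust low-rank matrix recovery.
arXiv:2106.04382, 2021.

\bibitem{Gross} D.~Gross.
Recovering low-rank matrices from few coefficients in any basis.
\emph{IEEE Trans. Inf. Theory}, 57(3):1548--1566, 2011.

\bibitem{HMT} N.~Halko, P.-G. Martinsson, and J.~A. Tropp.
Finding structure with randomness: Probabilistic algorithms for constructing
approximate matrix decompositions.
\emph{SIAM Rev.}, 53(2):217--288, 2011.

\bibitem{Hariri} E.~Hariri.
Optimal matrix completion.
arXiv:2611.40571, 2026.

\bibitem{JKS} P.~Jung, F.~Krahmer, and D.~St\"oger.
Blind demixing and deconvolution at near-optimal rate.
\emph{IEEE Trans. Inf. Theory}, 64(2):704--727, 2018.

\bibitem{KKS} J.~Kostin, F.~Krahmer, and D.~St\"oger.
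How robust is randomized blind deconvolution via nuclear norm minimization
against adversarial noise?
arXiv:2303.10030, 2023.

\bibitem{KS} F.~Krahmer and D.~St\"oger.
On the convex geometry of blind deconvolution and matrix completion.
\emph{Comm. Pure Appl. Math.}, 74(4):790--832, 2021.

\bibitem{LT} M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}.
Springer, 1991.

\bibitem{LS} S.~Ling and T.~Strohmer.
Blind deconvolution meets blind demixing: Algorithms and performance bounds.
\emph{IEEE Trans. Inf. Theory}, 63(7):4497--4520, 2017. arXiv:1512.07730.

\bibitem{Mendelson} S.~Mendelson.
Learning without concentration.
\emph{J. ACM}, 62(3), Article 21, 2015.

\bibitem{RdF} J.~L. Rubio de Francia.
Factorization theory and $A_p$ weights.
\emph{Amer. J. Math.}, 106(3):533--547, 1984.

\bibitem{Talagrand} M.~Talagrand.
Embedding subspaces of $L_1$ into $\ell_1^N$.
\emph{Proc. Amer. Math. Soc.}, 108(2):363--369, 1990.

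\bibitem{Tropp} J.~A. Tropp.
Convex recovery of a structured signal from independent random linear
measurements.
arXiv:1405.1102, 2014.

\bibitem{Yan} H.~Yan, Y.~Cao, Y.~Tong, Q.~Zhang, C.~Lu, X.~Hu, and B.~Zhou.
Achieving order-optimal matrix completion via nuclear norm minimization.
arXiv:2612.05894, 2026.

\end{thebibliography}

\end{document}
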